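\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
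\newcommand{\odd}{\mathrm{odd}}

\title[An elementary bound on multiplicities]{An elementary bound on multiplicities of symmetric pairs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenbud and Avni proved that, if a finite group $\Gamma$ is an extension of a subgroup of $\GL_d(\F_p)$ by a $p$-group, with $p$ odd, then the multiplicities of all symmetric pairs $(\Gamma,\Gamma^\theta)$ are bounded in terms of $d$. Their proof relies on the Larsen--Pink theorem and on character sheaves. We give a short proof that uses only textbook representation theory of finite groups.

The proof yields the explicit bound $2^{8d^2}$ and works with any field of characteristic other than $2$ in place of $\F_p$. The resulting bounds for compact $p$-adic groups are therefore independent of the residue field.
\end{abstract}

\maketitle
\tableofcontents

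\section{Introduction}

We give a short proof of the following theorem.

\begin{introtheorem}[see \S\ref{ssec:ded}]\label{thm:A}
Suppose we are given
\begin{itemize}
\item a field $k$ of characteristic different from $2$ and a positive integer $d$,
\item a finite group $\Gamma$ and a normal subgroup $N\lhd\Gamma$ of odd order,
\item an embedding $\Gamma/N\hookrightarrow\GL_d(k)$,
\item an automorphism $\theta$ of $\Gamma$ with $\theta^2=1$,
\item an irreducible complex representation $\rho$ of $\Gamma$.
\end{itemize}
Then
\[
\dim\rho^{\Gamma^\theta}\le 2^{8d^2}.
\]
\end{introtheorem}

Taking $k=\F_p$ for an odd prime $p$, and $N$ a $p$-group, gives the main theorem of Aizenbud and Avni \cite[Theorem A]{AA}, with $C^{fin}(d)=2^{8d^2}$. As in \cite{AA}, there is a consequence for compact groups.

\begin{introcorollary}[see \S\ref{ssec:ded}]\label{cor:B}
Suppose we are given
\begin{itemize}
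\item a non-archimedean local field $F$ of odd residue characteristic,
\item a linear algebraic group $\bG$ over $F$ that has, over $\overline F$, a $d$-dimensional algebraic representation with unipotent kernel,
\item a compact subgroup $K\subset\bG(F)$ and a continuous involution $\theta$ of $K$,
\item a continuous irreducible complex representation $\rho$ of $K$.
\end{itemize}
Then $\dim\rho^{K^\theta}\le 2^{8d^2}$.
\end{introcorollary}

For connected $\bG$, one can bound $d$ in terms of the dimension of the reductive quotient (Remark \ref{rem:red}). We thus recover \cite[Corollary B]{AA}, without its assumption that $F$ is a purely ramified extension of $\Q_p$.

\subsection{Background and motivation}
The number $\dim\rho^{\Gamma^\theta}$ is the multiplicity of $\rho$ in the space of functions on $\Gamma/\Gamma^\theta$. Aizenbud and Avni conjecture that multiplicities of spherical spaces are uniformly bounded over finite fields, local fields, and their rings of integers \cite[Conjecture C]{AA}. The following results are the closest to ours.
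\begin{itemize}
\item For reductive groups over finite fields, the conjecture was proved in \cite{AAfin,She} by means of character sheaves.
\item The theorem of \cite{AA} quoted above treats symmetric pairs over rings such as $\Z_p$. Its proof combines the Larsen--Pink structure theory of finite linear groups \cite{LP}, a twisted form of \cite{She}, estimates on $H^1$ and $H^2$, and an induction on the dimension of an ambient reductive group. We know of no other proof. It does not give bounds that are uniform over all finite fields of odd characteristic; see \cite[\S1.5]{AA}.
\item Dagan \cite{Dag} used \cite{AA} to bound multiplicities of symmetric pairs over $p$-adic fields of large residue characteristic, in terms of the rank and the residue degree.
\end{itemize}
Our proof uses none of these results. It involves no algebraic geometry, no structure theory of finite linear groups, no cohomology, and no inductive argument.

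Its setting is the conjugation action of a finite group on its involutions. The relation between this action and Frobenius--Schur indicators was studied by Robinson \cite{Rob} and Murray \cite{Mur}. We need only the classical identity underlying that relation, Lemma \ref{lem:sqrt}.

\subsection{Green's theorem}
We use the linearity of the group mainly through a theorem of Green \cite[Theorem 1]{Gre}: integral symmetric polynomials in the eigenvalues of a modular representation, lifted to $\C$, are virtual characters. We need a variant for the eigenvalues of the $2$-part of an element, and we include its short proof. Multiplying a character by a function of the $2$-part is also a known device, namely the $*$-construction of Brou\'e and Puig \cite{BP}.

Green's theorem supplies many virtual characters whose values are bounded in terms of the dimension. The point of this paper is that the indicator functions of the relevant subsets of the group are, up to a constant, \emph{averages} of such virtual characters.

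\subsection{Sketch of the proof of Theorem \ref{thm:A}}
After adjoining $\theta$ to $\Gamma$, we have a finite group $G$ acting with odd order kernel on a vector space $V$. We must bound $\langle\chi,\pi_G\rangle$ for an irreducible character $\chi$, where $\pi_G(g)$ is the number of solutions of $t^2=1$ that commute with $g$.

If $g$ has odd order, then $\pi_G(g)$ is the number of square roots of $g$. By the Frobenius--Schur theorem, the function counting square roots has coefficients $0,\pm1$ in the basis of irreducible characters. To use this, we partition $G$ according to the decomposition $D$ of $V$ into eigenspaces of the $2$-part $g_2$. On each piece, $\pi_G$ agrees with $\pi_L$, where $L$ is the subgroup preserving the summands of $D$. Modulo the kernel, $g_2$ is central in $L$, so a central translation brings us back to elements of odd order.

It remains to control the effect of truncating a character to a subset, and to sum over the unboundedly many $D$. Both are handled by the inequality $|c|\le c^2$ for integers $c$, applied to the coefficients of the product of $\chi$ with one of Green's virtual characters. It shows that the piece indexed by $D$ contributes to $\sum_g\chi(g)\pi_G(g)$ at most a constant times $\sum_{g\in U_D}|\chi(g)|^2$, for a certain set $U_D$. The sets $U_D$ have bounded overlap, so the theorem follows from $\langle\chi,\chi\rangle=1$.

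\subsection{Complication related to the kernel}
If $V$ is faithful, the central translation is justified by Schur's lemma. In general, we translate by a $2$-element $z$ that is central only modulo the kernel, and different constituents of $\pi_L$ might acquire different phases. Lemma \ref{lem:pos} rules this out: all these constituents are non-negative at $z$.

\subsection{Limitations of the result}
\begin{itemize}
\item We do not know the optimal bound, but it is at least exponential in $d$. For odd $p$, the diagonal torus of $\SL_2(\F_p)$ is the fixed group of conjugation by $\diag(1,-1)$, and it has four orbits on the projective line. So the Steinberg representation has multiplicity $3$, and products give multiplicity $3^{\lfloor d/2\rfloor}$.
\item The argument is specific to involutions and says nothing about other spherical pairs.
\item Theorem \ref{thm:A} does not extend to arbitrary twists. In the Heisenberg group of order $p^3$, with $p$ odd, the center is the fixed group of an involution, and it acts by a single character on an irreducible representation of dimension $p$.
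\end{itemize}

\subsection{Structure of the paper}
In \S\ref{sec:not} we restate the problem in terms of $\pi_G$ (Theorem \ref{thm:main}), and in \S\ref{sec:prel} we list the standard facts that we use. The truncation estimates are proved in \S\ref{sec:green}, and the central translation is justified in \S\ref{sec:odd}. In \S\ref{sec:central} we bound the contribution of elements with central $2$-part. The proofs of the main results are completed in \S\ref{sec:main}.

\section{Conventions, notations, and reformulation of the main result}\label{sec:not}

\subsection{Conventions}\label{ssec:conv}
Until \S\ref{ssec:ded}, we fix the following.
\begin{itemize}
\item An algebraically closed field $k$ of characteristic different from $2$.
\item A finite group $G$ and a representation $V$ of $G$ over $k$, of dimension $n\ge1$, whose kernel $N$ has odd order.
\end{itemize}
These assumptions pass to subgroups of $G$, with the same $V$. Characters are always complex, and a virtual character is an integer combination of irreducible characters. A $2$-element is an element whose order is a power of $2$, possibly $1$.

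\subsection{Notations}
\begin{notation}\leavevmode
\begin{itemize}
\item Each $g\in G$ is uniquely a commuting product of a $2$-element $g_2$ and an element of odd order. The element $g_2$ is a power of $g$ and is diagonalizable on $V$.
\item $G_\odd$ is the set of elements of odd order. It is a union of cosets of $N$.
\item $I(G)=\{t\in G\mid t^2=1\}$, and $\pi_G$ is the character of the conjugation action of $G$ on $\C[I(G)]$. Thus $\pi_G(g)=|I(G)\cap C_G(g)|$.
\item For $X\subset G$, we write $1_X$ for its indicator function and put
\[
[f,h]_X=\sum_{g\in X}f(g)\overline{h(g)}.
\]
\item For class functions $f,h$ on a subgroup $L\subset G$, we put
\[
\langle f,h\rangle_L=\frac{[f,h]_L}{|L|},\qquad
\|f\|_L=\sum_{\psi\in\Irr(L)}|\langle f,\psi\rangle_L|,
\]
where $\Irr(L)$ is the set of irreducible characters of $L$.
\end{itemize}
\end{notation}

\begin{definition}
A \emph{decomposition} is an unordered set $D=\{V_1,\dots,V_m\}$ of non-zero subspaces with $V=V_1\oplus\dots\oplus V_m$. We write $n_i=\dim V_i$ and define
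\begin{align*}
L_D&=\{g\in G\mid gV_i=V_i\text{ for all }i\},\\
S_D&=\{g\in L_D\mid g_2\text{ acts by a scalar on each }V_i\},\\
U_D&=\{g\in L_D\mid \text{no eigenvalue of $g_2$ occurs on two different summands}\}.
\end{align*}
\end{definition}
The sets $S_D$ and $U_D$ are invariant under conjugation by the group $L_D$. An element $g\in G$ lies in $S_D\cap U_D$ if and only if $D$ is the set of eigenspaces of $g_2$.

\subsection{Reformulation of the main theorem}
We will deduce Theorem \ref{thm:A} from the following statement.

\begin{theorem}[main]\label{thm:main}
In the setting of \S\ref{ssec:conv}, every $\chi\in\Irr(G)$ satisfies
\[
\langle\chi,\pi_G\rangle_G\le 2^{n^2}(n!)^2.
\]
\end{theorem}

\section{Preliminaries on characters of finite groups}\label{sec:prel}

Besides Schur's lemma, the orthogonality relations and Frobenius reciprocity, we use the following textbook results.

\begin{theorem}\label{thm:std}
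Let $H$ be a finite group.
\begin{enumerate}
\item\label{std:FS} \textup{(Frobenius--Schur, \cite[Chapter 4]{Isa}.)} The function $r_H(g)=|\{x\in H\mid x^2=g\}|$ satisfies $\langle r_H,\psi\rangle_H\in\{0,1,-1\}$ for all $\psi\in\Irr(H)$.
\item\label{std:Br} \textup{(Brauer, \cite[Theorem 8.4]{Isa}.)} A class function on $H$ is a virtual character if its restriction to every nilpotent subgroup is one.
\item\label{std:Cl} \textup{(Clifford, \cite[Theorem 6.2]{Isa}.)} The irreducible constituents of the restriction of $\psi\in\Irr(H)$ to a normal subgroup form a single $H$-orbit.
\item\label{std:deg} \textup{(\cite[Theorem 3.11]{Isa}.)} The degree of every $\psi\in\Irr(H)$ divides $|H|$.
\item\label{std:lift} \textup{(Lifting, \cite[\S\S15.5, 18.1]{Ser}.)} Suppose that $|H|$ divides an integer $q$ which is invertible in $k$, and fix an isomorphism between the groups of $q$-th roots of unity in $k$ and in $\C$. For every finite-dimensional representation of $H$ over $k$, there is a complex representation in which each element of $H$ has the corresponding multiset of eigenvalues.
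\item\label{std:KS} \textup{(Krull--Schmidt, \cite[\S6]{CR}.)} If $\cO$ is a complete discrete valuation ring, then every finitely generated $\cO[H]$-module is a direct sum of indecomposable modules, which are unique up to isomorphism and order.
\end{enumerate}
\end{theorem}

When $k$ has characteristic zero, \eqref{std:lift} holds because every representation of $H$ is defined over $\overline\Q$.

\begin{lemma}\label{lem:sqrt}
If $g\in G_\odd$, then $\pi_G(g)=r_G(g)$.
\end{lemma}
\begin{proof}
Choose $h\in\langle g\rangle$ with $h^2=g$. Every square root of $g$ commutes with $g$, and hence with $h$. So $x\mapsto xh^{-1}$ is a bijection from the set of square roots of $g$ onto $I(G)\cap C_G(g)$.
\end{proof}

\begin{lemma}\label{lem:int}
Every virtual character $\eta$ of $G$ satisfies $\|\eta\|_G\le\langle\eta,\eta\rangle_G$.
\end{lemma}
\begin{proof}
Each coefficient $c=\langle\eta,\psi\rangle_G$ is an integer, so $|c|\le c^2$.
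\end{proof}

\section{A theorem of Green and its applications}\label{sec:green}

The goal of this section is Corollary \ref{cor:cut}, which controls two ways of truncating a character.

Let $q$ be the largest power of $2$ dividing $|G|$. Fix an isomorphism between the group of $q$-th roots of unity in $k$ and the group $\mu\subset\C^\times$ of $q$-th roots of unity, and use it to regard eigenvalues of $2$-elements as complex numbers.

Given a decomposition $D$, split $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_m$, and let $W$ be the group of permutations preserving each block. For $g\in L_D$, let $x(g)\in\mu^n$ be a tuple whose $i$-th block lists the eigenvalues of $g_2$ on $V_i$. It is well defined up to $W$.

\begin{theorem}[{cf.\ \cite[Theorem 1]{Gre}}]\label{thm:green}
For every $P\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$, the function
\[
\eta_P(g)=\sum_{w\in W}P(w\cdot x(g))
\]
is a virtual character of $L_D$.
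\end{theorem}
\begin{proof}
Replacing $x_i^{-1}$ by $x_i^{q-1}$, we may assume that $P$ is a polynomial. Then $\sum_wP(w\cdot x)$ is an integer polynomial in the elementary symmetric polynomials of the blocks. Since virtual characters form a ring, it suffices to treat the class function $f$ that sends $g$ to the $j$-th elementary symmetric polynomial in the eigenvalues of $g_2$ on $V_i$.

Let $E\subset L_D$ be a nilpotent subgroup. Then $g\mapsto g_2$ is a homomorphism from $E$ to its Sylow $2$-subgroup $E_2$. By Theorem \ref{thm:std}\eqref{std:lift}, the action of $E_2$ on $V_i$ lifts to a complex representation $\widetilde V_i$. The function $f|_E$ is the character of $\bigwedge^j\widetilde V_i$, pulled back to $E$. Now apply Theorem \ref{thm:std}\eqref{std:Br}.
\end{proof}

\begin{corollary}[truncation]\label{cor:cut}
Let $\chi$ be a character of $G$, not necessarily irreducible.
\begin{enumerate}
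\item\label{cut:odd} We have $|G|\cdot\|\chi1_{G_\odd}\|_G\le n!\,[\chi,\chi]_G$.
\item\label{cut:U} For every decomposition $D$, we have $|L_D|\cdot\|\chi1_{U_D}\|_{L_D}\le2^{n^2-n}\,[\chi,\chi]_{U_D}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $D$ be a decomposition, let $L=L_D$, and let $X\subset L$. Suppose that $(P_a)$ is a finite family of integer Laurent polynomials such that $1_X=|W|^{-1}\,\mathbb E_a\,\eta_{P_a}$, where $\mathbb E_a$ is the average over $a$. Each $\chi\eta_{P_a}$ is a virtual character of $L$ by Theorem \ref{thm:green}. Hence the triangle inequality and Lemma \ref{lem:int} give
\begin{equation}\label{eq:avg}
|L|\cdot\|\chi1_X\|_L
\le\frac{|L|}{|W|}\,\mathbb E_a\|\chi\eta_{P_a}\|_L
\le\frac1{|W|}\,\mathbb E_a\sum_{g\in L}|\chi(g)|^2\,|\eta_{P_a}(g)|^2 .
\end{equation}
In the two families below, the exponents range independently over $\{0,\dots,q-1\}$. For $y\in\mu$, the average of $y^j$ over this range is $1$ if $y=1$ and $0$ otherwise.

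\eqref{cut:odd} Take $D=\{V\}$, so that $L=G$ and $|W|=n!$, and let
\[
P_a=x_1^{a_1}\cdots x_n^{a_n}.
\]
On $\mu^n$, the average $\mathbb E_aP_a$ is the indicator function of $(1,\dots,1)$. Since $|N|$ is odd, we have $x(g)=(1,\dots,1)$ exactly when $g_2=1$. So \eqref{eq:avg} applies to $X=G_\odd$, and the claim follows from $|\eta_{P_a}|\le n!$.

\eqref{cut:U} Let $J$ be the set of pairs $i<j$ that lie in different blocks, and let
\[
P_a=\prod_{(i,j)\in J}\bigl(1-(x_i/x_j)^{a_{ij}}\bigr).
\]
On $\mu^n$, the average $\mathbb E_aP_a$ is the indicator function of the $W$-invariant set
\[
\{x\mid x_i\ne x_j\text{ for all }(i,j)\in J\},
\]
and every $P_a$ vanishes outside this set. So \eqref{eq:avg} applies to $X=U_D$, and $|\eta_{P_a}|\le|W|\,2^{|J|}\,1_{U_D}$. The right side of \eqref{eq:avg} is therefore at most $|W|\,4^{|J|}\,[\chi,\chi]_{U_D}$. Finally, $|W|=\prod_in_i!\le\prod_i4^{\binom{n_i}2}$ and $|J|+\sum_i\binom{n_i}2=\binom n2$, so $|W|\,4^{|J|}\le2^{n^2-n}$.
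\end{proof}

\section{Normal subgroups of odd order}\label{sec:odd}

Throughout this section, $z\in G$ is a $2$-element whose image in $G/N$ is central. Passing to $G/N$, we see that
\begin{equation}\label{eq:section}
zG_\odd=\{g\in G\mid g_2\in zN\}.
\end{equation}
We will show that translation by $z$ behaves as if $z$ were central in $G$ (Corollary \ref{cor:shift}). The first step is the Gelfand property for groups of odd order, which also appears in \cite[\S5]{AA}. We recall its proof by Gelfand's trick.

\begin{lemma}\label{lem:gelfand}
Let $t\in I(G)$ and $\Omega=I(G)\cap tN$. The representation of $N$ on $\C[\Omega]$ given by conjugation is multiplicity free.
\end{lemma}
\begin{proof}
If $s\in\Omega$, then $st\in N$ has odd order and is inverted by $t$. Its square root $h\in\langle st\rangle$ is also inverted by $t$, so $hth^{-1}=h^2t=s$. Thus $\Omega\cong N/H$, where $H=C_N(t)$, and every coset of $H$ contains an element inverted by $t$. The anti-automorphism $x\mapsto tx^{-1}t$ of $N$ therefore preserves every double coset of $H$. Hence it acts trivially on the convolution algebra of $H$-bi-invariant functions on $N$. So this algebra is commutative, which is equivalent to the claim.
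\end{proof}

The next lemma uses the well-known behavior of direct summands of $2$-adic permutation modules; see \cite{Sco}. It is related to the Glauberman correspondence \cite[Chapter 13]{Isa}, which we will not need.

\begin{lemma}[positivity]\label{lem:pos}
Let $\phi$ be an irreducible constituent of $\pi_G$. Then either $\phi(z)>0$, or $\phi$ vanishes on $zG_\odd$. In particular, $\phi(z)\ge0$.
\end{lemma}
\begin{proof}
By Clifford's theorem, $G/N$ permutes the irreducible constituents of $\phi|_N$ transitively. Since $zN$ is central, $z$ fixes either all of them or none of them. If it fixes none, then by \eqref{eq:section} the same is true of every $g\in zG_\odd$. Such a $g$ permutes the $N$-isotypic components without fixing any, so $\phi(g)=0$.

Suppose that $z$ fixes all of them. Put $M=N\langle z\rangle$, and let $\xi$ be an irreducible constituent of $\phi|_M$. It suffices to show that $\xi(z)>0$. By Clifford's theorem, $\xi|_N$ is a multiple of a single $z$-invariant $\tau\in\Irr(N)$. The corresponding idempotent
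\[
e=\frac{\tau(1)}{|N|}\sum_{x\in N}\tau(x^{-1})\,x
\]
commutes with $z$. The sets $I(G)\cap tN$ are stable under conjugation by $M$, so $\xi$ occurs in $\C[\Omega]$ for one such set $\Omega$. By Lemma \ref{lem:gelfand}, the $\tau$-isotypic component $e\,\C[\Omega]$ is irreducible under $N$. Hence it affords $\xi$, and the traces of $e$ and $ze$ on $\C[\Omega]$ are $\tau(1)$ and $\xi(z)$.

The coefficients of $e$ lie in $\Z[\zeta,1/|N|]$, where $\zeta$ is a primitive $|N|$-th root of unity. As $|N|$ is odd, this ring embeds in the ring of integers $\cO$ of a finite extension of $\Q_2$, and we may compute both traces over $\cO$. Splitting $\Omega$ into $\langle z\rangle$-orbits expresses the $\cO[\langle z\rangle]$-module $\cO[\Omega]$ as a direct sum of modules $\cO[T]/(T^{2^j}-1)$. These are indecomposable, because they are local rings: modulo the maximal ideal of $\cO$ we have $T^{2^j}-1=(T-1)^{2^j}$. By the Krull--Schmidt theorem, the direct summand $e\,\cO[\Omega]$ is isomorphic to a sum of some of them. In other words, it has a basis permuted by $z$.

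This basis has $\tau(1)$ elements, and $\xi(z)$ is the number of those fixed by $z$. Since $\tau(1)$ divides $|N|$, it is odd. Hence the $2$-element $z$ fixes at least one basis element.
\end{proof}

\begin{corollary}[translation]\label{cor:shift}
Let $\psi\in\Irr(G)$.
\begin{enumerate}
\item\label{shift:0} If $\psi(z)=0$, then $[\psi,\pi_G]_{zG_\odd}=0$.
\item\label{shift:1} If $\psi(z)\ne0$ and $X\subset G$ is a union of cosets of $N$, then
\[
[\psi,\psi]_{zX}=[\psi,\psi]_X\qquad\text{and}\qquad
\bigl|[\psi,\pi_G]_{zX}\bigr|=\bigl|[\psi,\pi_G]_X\bigr|.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $X$ be a union of cosets of $N$, let $\phi\in\Irr(G)$, and put $a=\psi(z)/\psi(1)$ and $b=\phi(z)/\phi(1)$. Every conjugate $y$ of $z$ lies in $zN$, so $yX=zX$ and
\[
\sum_{g\in X}\psi(yg)\overline{\phi(g)}=\sum_{g\in zX}\psi(g)\overline{\phi(y^{-1}g)}.
\]
Average over $y$. By Schur's lemma, the averages of $\psi(yg)$ and $\phi(y^{-1}g)$ are $a\,\psi(g)$ and $\bar b\,\phi(g)$. This gives the first of the identities
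\begin{equation}\label{eq:shift}
a\,[\psi,\phi]_X=b\,[\psi,\phi]_{zX},\qquad
\bar b\,[\psi,\phi]_X=\bar a\,[\psi,\phi]_{zX}.
\end{equation}
The second follows by exchanging $\psi$ with $\phi$ and taking complex conjugates.

\eqref{shift:0} Let $\phi$ be an irreducible constituent of $\pi_G$. Then $[\psi,\phi]_{zG_\odd}=0$, by \eqref{eq:shift} if $b\ne0$ and by Lemma \ref{lem:pos} if $b=0$. Now sum over the constituents, with multiplicities.

\eqref{shift:1} The first equality is \eqref{eq:shift} with $\phi=\psi$. For the second, put $\omega=a/|a|$ and let $\phi$ be an irreducible constituent of $\pi_G$, so that $b\ge0$ by Lemma \ref{lem:pos}. Adding $\omega$ times the second identity in \eqref{eq:shift} to the first, we get
\[
\omega\,(|a|+b)\,[\psi,\phi]_X=(|a|+b)\,[\psi,\phi]_{zX}.
\]
Cancel $|a|+b>0$ and sum over the constituents to obtain $[\psi,\pi_G]_{zX}=\omega\,[\psi,\pi_G]_X$.
\end{proof}

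\section{The case of a central \texorpdfstring{$2$}{2}-part}\label{sec:central}

We now combine the Frobenius--Schur theorem with the last two sections.

\begin{proposition}\label{prop:central}
Let $D$ be a decomposition such that $L_D=G$. Then every $\psi\in\Irr(G)$ satisfies
\[
\bigl|[\psi,\pi_G]_{S_D}\bigr|\le2^n\,n!\,|G|.
\]
\end{proposition}
\begin{proof}
Let $K$ be the subgroup generated by $I(G)$ and $G_\odd$. Then $N\subset K$, $K_\odd=G_\odd$, and $\pi_G|_K=\pi_K$. Applying Lemma \ref{lem:sqrt}, Theorem \ref{thm:std}\eqref{std:FS} and Corollary \ref{cor:cut}\eqref{cut:odd} to the group $K$, in this order, we get
\[
\bigl|[\psi,\pi_G]_{G_\odd}\bigr|
=|K|\cdot\bigl|\langle\psi1_{K_\odd},r_K\rangle_K\bigr|
\le|K|\cdot\|\psi1_{K_\odd}\|_K
\le n!\,[\psi,\psi]_K .
\]

Let $Z$ be the group of $2$-elements of $G/N$ that act by a scalar on each $V_i$. It is central in $G/N$. Lift each element of $Z$ to a $2$-element of $G$, and let $\widetilde Z$ be the set of these lifts. By Corollary \ref{cor:shift}, used with $X=G_\odd$ and $X=K$, the last inequality implies
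\[
\bigl|[\psi,\pi_G]_{zG_\odd}\bigr|\le n!\,[\psi,\psi]_{zK}\qquad\text{for all }z\in\widetilde Z.
\]
By \eqref{eq:section}, the set $S_D$ is the disjoint union of the sets $zG_\odd$ for $z\in\widetilde Z$. A given element of $G$ lies in $zK$ for at most $|Z\cap(K/N)|$ values of $z\in\widetilde Z$. Since $[\psi,\psi]_G=|G|$, summing over $z$ gives
\[
\bigl|[\psi,\pi_G]_{S_D}\bigr|\le n!\cdot|Z\cap(K/N)|\cdot|G|.
\]

It remains to show that $|Z\cap(K/N)|\le2^n$. The element $\det(g|_{V_i})^2\in k^\times$ has odd order for $g\in I(G)\cup G_\odd$, and hence for all $g\in K$. So, if an element of $Z\cap(K/N)$ acts on $V_i$ by $\lambda_i$, then the order of $\lambda_i^{2n_i}$ is both odd and a power of $2$. Thus $\lambda_i^{2n_i}=1$, which leaves at most $\prod_i2n_i\le\prod_i2^{n_i}=2^n$ possibilities.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
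Let $D$ range over the finitely many decompositions that occur as the set of eigenspaces of a $2$-element of $G$. The sets $S_D\cap U_D$ form a partition of $G$.

Fix $D$ and put $L=L_D$. If $g\in S_D\cap U_D$, then every element commuting with $g$ preserves the eigenspaces of $g_2$, and so lies in $L$. Hence $\pi_G(g)=\pi_L(g)$, and
\[
[\chi,\pi_G]_{S_D\cap U_D}=[\chi1_{U_D},\pi_L]_{S_D}
=\sum_{\psi\in\Irr(L)}\langle\chi1_{U_D},\psi\rangle_L\;[\psi,\pi_L]_{S_D}.
\]
By Proposition \ref{prop:central}, applied to $L$, and Corollary \ref{cor:cut}\eqref{cut:U},
\[
\bigl|[\chi,\pi_G]_{S_D\cap U_D}\bigr|
\le2^n\,n!\,|L|\cdot\|\chi1_{U_D}\|_L
\le2^{n^2}n!\,[\chi,\chi]_{U_D}.
\]

If $g\in U_D$, then every summand of $D$ is a sum of eigenspaces of $g_2$. So $D$ is determined by a partition of the set of these eigenspaces. A set with at most $n$ elements has at most $n!$ partitions, so each $g\in G$ lies in $U_D$ for at most $n!$ decompositions $D$. Therefore
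\[
|G|\cdot\langle\chi,\pi_G\rangle_G
\le2^{n^2}n!\sum_D[\chi,\chi]_{U_D}
\le2^{n^2}(n!)^2\,[\chi,\chi]_G
=2^{n^2}(n!)^2\,|G|.\qedhere
\]
\end{proof}

\subsection{Deduction of Theorem \ref{thm:A} and Corollary \ref{cor:B}}\label{ssec:ded}
To incorporate $\theta$ we double the dimension, as is done in \cite[\S2.2]{AA}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $k$ is algebraically closed. Let $G=\Gamma\rtimes\langle t\rangle$, where $t$ has order $2$ and acts by $\theta$. The representation $V=\Ind_\Gamma^Gk^d$ has dimension $n=2d$, and its kernel $N\cap\theta(N)$ has odd order. So Theorem \ref{thm:main} applies to $G$.

Let $\chi$ be the character of $\rho$. The $\Gamma$-orbit of $t$ in $I(G)$ is isomorphic to $\Gamma/\Gamma^\theta$, so Frobenius reciprocity gives
\[
\dim\rho^{\Gamma^\theta}
=\langle\chi,\Ind_{\Gamma^\theta}^\Gamma1\rangle_\Gamma
\le\langle\chi,\pi_G|_\Gamma\rangle_\Gamma
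=\langle\Ind_\Gamma^G\chi,\pi_G\rangle_G .
\]
The character $\Ind_\Gamma^G\chi$ has degree $2\chi(1)$, and each of its irreducible constituents has degree at least $\chi(1)$. So it is a sum of at most two irreducible characters. By Theorem \ref{thm:main} and the inequality $n!\le2^{\binom n2}$,
\[
\dim\rho^{\Gamma^\theta}\le2\cdot2^{n^2}(n!)^2\le2^{2n^2-n+1}\le2^{8d^2}.\qedhere
\]
\end{proof}

The passage to compact groups follows \cite[\S10.1]{AA}.

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $p$ be the residue characteristic. After replacing $F$ by a finite extension, we may assume that the given representation $\varphi$ of $\bG$ is defined over $F$. After a conjugation, $\varphi(K)\subset\GL_d(O_F)$, where $O_F$ is the ring of integers of $F$. Let $k$ be the residue field, and let $M$ be the kernel of the resulting map $K\to\GL_d(k)$. The group $\varphi(M)$ lies in the first congruence subgroup, and $K\cap\ker\varphi$ is a compact group of unipotent elements. Both are pro-$p$ groups, so $M$ is a pro-$p$ group.

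Put $P=(M\cap\ker\rho)\cap\theta(M\cap\ker\rho)$. This is an open, normal, $\theta$-stable pro-$p$ subgroup of $K$. Theorem \ref{thm:A} applies to $\Gamma=K/P$ and $N=M/P$, so it suffices to show that $K^\theta\to\Gamma^\theta$ is onto. If $gP\in\Gamma^\theta$, then $u=g^{-1}\theta(g)$ lies in $P$ and $\theta(u)=u^{-1}$. Since $p$ is odd, $u$ has a square root $h$ in the closure of $\langle u\rangle$. Then $\theta(h)=h^{-1}$, and so $\theta(gh)=guh^{-1}=gh$.
\end{proof}

\begin{remark}\label{rem:red}
In \cite[Corollary B and \S2.3]{AA}, the bounds are expressed through the dimension of a reductive group rather than that of a representation. These forms follow from ours. By the classification of reductive groups \cite[Exp.\ XXV]{SGA3}, a connected reductive group of dimension at most $m$ over an algebraically closed field is a base change of one of finitely many split reductive group schemes over $\Z$. Each of these is linear, so the group has a faithful representation whose dimension is bounded in terms of $m$. This suffices, because Theorem \ref{thm:A} and Corollary \ref{cor:B} allow representations over an algebraic closure.
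\end{remark}

\begin{thebibliography}{SGA3}

\bibitem[AA16]{AAfin} A.~Aizenbud and N.~Avni, \emph{Bounds on multiplicities of spherical spaces over finite fields}, arXiv:1609.07456.

\bibitem[AA22]{AA} A.~Aizenbud and N.~Avni, \emph{Bounds on multiplicities of symmetric pairs of finite groups}, Forum Math. Sigma \textbf{12} (2024); arXiv:2202.12217. Section numbers refer to the arXiv version of February 2022.

\bibitem[BP80]{BP} M.~Brou\'e and L.~Puig, \emph{Characters and local structure in $G$-algebras}, J. Algebra \textbf{63} (1980), 306--317.

\bibitem[CR81]{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of Representation Theory, Vol.~I}, Wiley, 1981.

\bibitem[Dag25]{Dag} S.~Dagan, \emph{Bound on multiplicities of symmetric pairs over $p$-adic fields}, arXiv:2508.19738.

\bibitem[Gre55]{Gre} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

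\bibitem[Isa76]{Isa} I.~M.~Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[LP11]{LP} M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Mur06]{Mur} J.~Murray, \emph{Projective modules and involutions}, J. Algebra \textbf{299} (2006), 616--622.

\bibitem[Rob89]{Rob} G.~R.~Robinson, \emph{The Frobenius--Schur indicator and projective modules}, J. Algebra \textbf{126} (1989), 252--257.

\bibitem[Sco73]{Sco} L.~L.~Scott, \emph{Modular permutation representations}, Trans. Amer. Math. Soc. \textbf{175} (1973), 101--121.

\bibitem[Ser77]{Ser} J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Mathematics 153, Springer, 1970.

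\bibitem[She19]{She} S.~Shechter, \emph{Bounds on multiplicities of spherical spaces over finite fields -- the general case}, arXiv:1912.03694.

\end{thebibliography}

\end{document}
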